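\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bP{\mathbb{P}}
\newcommand\bG{\mathbb{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cF{\mathcal{F}}
\newcommand\ten{\otimes}
\newcommand\eps{\epsilon}
\newcommand\pd{\partial}
\newcommand\dlog{d\log}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\begin{abstract}
We study the non-negatively graded dg Hopf algebra which is Tannaka dual to the rational Milnor ring of a field of characteristic $0$. Regulator integrals show that it has higher cohomology for every local field, and for every finitely generated or algebraically closed field of transcendence degree at least $2$. These Milnor rings are therefore not Koszul, which answers a question of Positselski. For a number field $k$, the rational Milnor ring of $k(t_1,\ldots,t_r)$ is Koszul precisely when $r\le 1$.
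\end{abstract}

\title[Tannaka duality for Milnor $K$-theory]{Tannaka duality for Milnor $K$-theory: Koszulity in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The Milnor ring $K^M_*(F)$ of a field $F$ is defined by quadratic relations. For a coefficient field $\Lambda$, one can therefore ask whether $K^M_*(F)\ten\Lambda$ is Koszul, meaning that the weight $j$ part $\Tor_{i,j}$ of $\Tor_i(\Lambda,\Lambda)$ vanishes for $i\ne j$. The question arose in \cite{PV} as an approach to the Bloch--Kato conjecture. For $\Lambda=\Z/l$, Positselski conjectured Koszulity whenever $F$ contains a primitive $l$th root of unity, and he proved it for local and global fields in \cite{Pos14}. In \cite{Pos11}, he identified this conjecture with a form of the $K(\pi,1)$ conjecture of \cite{BK}. The same interpretation applies to $\Lambda=\Q$ in positive characteristic, granted the Beilinson--Parshin conjecture.

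For $\Lambda=\Q$ in characteristic $0$ there is no such interpretation, and \cite[\S 0.10]{Pos11} leaves open whether Koszulity should be expected. It holds for number fields, simply because their rational Milnor rings vanish above weight $1$. We know of no earlier example of a field whose Milnor ring fails to be Koszul.

The question can be phrased in the language of \cite{Pri}, which associates a non-negatively graded dg coalgebra to a dg category with semisimple degree $0$ part. Its higher cohomology obstructs recovery of the category from its heart, and \cite[Example 2.20]{Pri} uses vanishing of this cohomology to deduce the $K(\pi,1)$ conjecture from the existence of a motivic $t$-structure. For the dg category attached to the Milnor ring, the dual coalgebra is given by the reduced bar construction, a dg Hopf algebra whose $\mathrm{H}^0$ is the algebra of integrable symbols.

In Section \ref{regsn}, we construct linear functionals which detect classes in the higher cohomology of this Hopf algebra, by integrating against holomorphic forms (Proposition \ref{pureprop}) and their residues (Corollary \ref{rescor}). Section \ref{failsn} gives explicit classes on which they do not vanish. The outcome is Theorem \ref{mainthm}: if $F$ has characteristic $0$ and transcendence degree $d\ge 2$, and is finitely generated, algebraically closed or local, then
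\[
\Tor_{3,n}(K^M_*(F)\ten\Q)\ne 0 \quad\text{for all } 4\le n\le d+2 .
\]
For $\R$, $\Cx$ and $\Q_p$, we find that $\Tor_{i,j}$ is non-zero in every bidegree which quadraticity allows (Corollary \ref{allcor}).

Section \ref{koszulsn} shows that the bound on the transcendence degree is sharp. Theorem \ref{ktthm} proves that the rational Milnor ring of $k(t)$ is Koszul for every number field $k$, so Corollary \ref{finalcor} settles the question for all purely transcendental extensions of number fields. This section relies on the recent proof of Goncharov's universality conjecture for number fields in \cite{KRS}, on which the earlier sections do not depend. We do not treat other fields of transcendence degree $1$. Our counterexamples do not contradict the conjecture with finite coefficients or the $K(\pi,1)$ conjecture (Remark \ref{motrmk}).

Several ingredients have close precedents. Lemma \ref{torlemma} is a form of Govorov's description of $\Tor_3$ in \cite{Gov}. On curves, our integrals are variants of the regulators for $K_4$ in \cite{Gon96}. The hypersurfaces in \S\ref{hypsn} are modelled on those arising from exact Mahler measures, as in \cite{Lal}. The induction in \S\ref{indsn} runs over Milnor's filtration by degrees of polynomials from \cite{Mil}.

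\subsection*{Notational conventions}

All fields have characteristic $0$, and a local field is $\R$, $\Cx$ or a finite extension of $\Q_p$. Tensor products are over $\Q$. A graded algebra is a graded-commutative $\Q$-algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0=\Q$, and we call $n$ the weight. We write $\Tor_{i,j}(A)$ for the weight $j$ part of $\Tor^A_i(\Q,\Q)$. No finite-dimensionality is assumed.

\tableofcontents

\section{Background}

\subsection{Tannakian duals of graded algebras}

Take a graded algebra $A$, and set $V:=A_1$ and $R:=\ker(V\ten V\to A_2)$. Place $A_n$ in cochain degree $n$, with zero differential and with $\bG_m$ acting through the weight. This gives the dg tensor category $\Rep(\bG_m,A)$ of \cite[Definition 2.23]{Pri}. Its objects are sums of one-dimensional representations $\Q(n)$, with morphisms $A_n[-n]$ from $\Q$ to $\Q(n)$, so its degree $0$ part is semisimple. By \cite[Propositions 2.2 and 2.22]{Pri}, its Tannakian dual is the semidirect product of $O(\bG_m)$ with the following dg Hopf algebra.

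\begin{definition}
Let $C(A):=\bigoplus_{i\ge0}(A_{>0}[1])^{\ten i}$ be the reduced bar construction, with the shuffle product and the deconcatenation coproduct. Write $\cH(A):=\mathrm{H}^0C(A)$.
\end{definition}

The complex $C(A)$ lies in non-negative degrees and is graded by weight, with
\[
\mathrm{H}^qC(A)_n=\Tor_{n-q,n}(A),\qquad \cH(A)_n=\bigcap_{i=0}^{n-2}V^{\ten i}\ten R\ten V^{\ten n-2-i}\subset V^{\ten n}.
\]
Thus $A$ is Koszul if and only if $\mathrm{H}^{>0}C(A)=0$.

By \cite[Proposition 2.9]{Pri}, perfect modules over $\Rep(\bG_m,A)$ correspond to finite-dimensional graded dg $C(A)$-comodules. They carry a $t$-structure whose heart consists of the finite-dimensional graded $\cH(A)$-comodules. Koszulity of $A$ says that the $\mathrm{Ext}$-groups of this heart agree with those of the ambient category (\cite[\S 1.2]{Pos11}).

\begin{lemma}\label{shiftlemma}
If $A_1\ne0$ and $\Tor_{i,j}(A)\ne0$, then $\Tor_{i+1,j+1}(A)\ne0$.
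\end{lemma}
\begin{proof}
Giving $\mathrm{H}^qC(A)_n$ degree $q+2n$ makes $\mathrm{H}^*C(A)$ a connected graded-commutative Hopf algebra over $\Q$. By Leray's theorem (\cite[Theorem 7.5]{MM}), it is free graded-commutative on any lift of its indecomposables. A non-zero element of $A_1=\Tor_{1,1}(A)$ is even and indecomposable, so multiplication by it is injective.
\end{proof}

\subsection{Milnor rings}

\begin{definition}
For a field $F$, write $A(F):=K^M_*(F)\ten\Q$. This is generated by $V_F:=F^{\times}\ten\Q$, with the space $R$ of relations spanned by the tensors $[f]\ten[1-f]$ for $f\ne0,1$. We write $\{f_1,\ldots,f_n\}:=[f_1]\cdots[f_n]$.
\end{definition}

The algebra $A(F)$ is graded-commutative, and its formation commutes with filtered colimits of fields.

Let $v$ be a discrete valuation on a field $K$, with uniformiser $\pi$ and residue field $E$. Adjoin to $A(E)$ an exterior generator $\eps$ of weight $1$. By \cite[\S 2]{Mil}, there is a homomorphism
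\[
s+\eps\res\colon A(K)\to A(E)\oplus\eps A(E)
\]
of graded algebras, sending $[\pi]$ to $\eps$ and the class of a unit to the class of its reduction. Thus $s$ is a homomorphism, $\res=v$ on $V_K$, and
\begin{equation}\label{leibniz}
\res(\alpha\beta)=\res(\alpha)s(\beta)+(-1)^{m}s(\alpha)\res(\beta)\qquad(\alpha\in A(K)_m).
\end{equation}

\begin{lemma}\label{speclemma}
For a finitely generated field extension $F/L$, there exist a finite extension $L'/L$ and a homomorphism $A(F)\to A(L')$ of graded $A(L)$-algebras.
\end{lemma}
\begin{proof}
If $F/L$ is not finite, then $F$ has a discrete valuation, trivial on $L$, whose residue field is finitely generated over $L$ of smaller transcendence degree. Apply $s$ and repeat.
\end{proof}

\section{Syzygies and regulators}\label{regsn}

\subsection{Third syzygies}

Let $A$ be a quadratic graded algebra, with $V$ and $R$ as above.

\begin{definition}
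For $e\ge1$, define $Z_e(A)\subset V\ten A_e\ten V$ to be the intersection of the kernels of the multiplication maps
\[
\mu_l\colon V\ten A_e\ten V\to A_{e+1}\ten V,\qquad \mu_r\colon V\ten A_e\ten V\to V\ten A_{e+1}.
\]
For $e\ge2$, define $B_e(A)\subset Z_e(A)$ to be the image of $R\ten A_{e-2}\ten R$ under
\[
(a\ten a')\ten\eta\ten(b'\ten b)\mapsto a\ten a'\eta b'\ten b,
\]
and set $B_1(A):=0$. We abbreviate $Z_e(A(F))$ and $B_e(A(F))$ to $Z_e(F)$ and $B_e(F)$.
\end{definition}

Both spaces are functorial for homomorphisms of graded algebras, and commute with filtered colimits.

\begin{lemma}\label{torlemma}
If $e\ge2$ and $Z_e(A)\ne B_e(A)$, then $\Tor_{3,e+2}(A)\ne0$.
\end{lemma}
\begin{proof}
Since $A$ is quadratic, the minimal free resolution of the left module $\Q$ begins $A\ten R\xrightarrow{d}A\ten V\to A$, and that of the right module begins $R\ten A\to V\ten A\to A$. Writing $\cK:=\ker d$, we have $\Tor_3^A(\Q,\Q)=\cK/V\cK$.

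Assume that $\Tor_{3,e+2}(A)=0$, and take $z\in Z_e(A)$. As $\mu_rz=0$, we have $z=(1\ten d)y$ for some $y\in V\ten A_{e-1}\ten R$. Let $\mu$ denote multiplication of the first two factors. Then $d\mu y=\mu_lz=0$, so $\mu y\in\cK_{e+2}$. By assumption, $\mu y=\mu y'$ for some $y'\in V\ten\cK_{e+1}$. Now $y-y'$ lies in $\ker(V\ten A_{e-1}\to A_e)\ten R$, which is the image of $R\ten A_{e-2}\ten R$. Since $(1\ten d)y'=0$, it follows that $z=(1\ten d)(y-y')\in B_e(A)$.
\end{proof}

\begin{lemma}\label{algreslemma}
Let $K$ be a discretely valued field with residue field $E$, and take $N\ge2$. If $z\in B_N(K)$ is annihilated by $v\ten1\ten1$ and by $1\ten1\ten v$, then
\[
(s\ten\res\ten s)z\in s(Z_{N-1}(K))+B_{N-1}(E).
\]
\end{lemma}
\begin{proof}
Write $z=\sum a\ten a'\eta b'\ten b$, where the sum is over triples consisting of relations $\sum a\ten a'$ and $\sum b'\ten b$ and an element $\eta\in A(K)_{N-2}$. By \eqref{leibniz},
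\[
\res(a'\eta b')=v(a')s(\eta b')-s(a')\res(\eta)s(b')+(-1)^{N-1}s(a'\eta)v(b').
\]
The middle term contributes an element of $B_{N-1}(E)$.

Applying $\res$ to $\sum aa'=0$ and $\sum b'b=0$ gives $\sum v(a')s(a)=\sum v(a)s(a')$ and $\sum v(b')s(b)=\sum v(b)s(b')$. The outer terms therefore contribute $s(w_1)$ and $(-1)^{N-1}s(w_2)$, for
\[
w_1:=\sum v(a)a'\ten\eta b'\ten b,\qquad w_2:=\sum a\ten a'\eta\ten v(b)b'.
\]
The two relations give $\mu_rw_1=0$ and $\mu_lw_2=0$, while $\mu_lw_1=(v\ten1\ten1)z=0$ and $\mu_rw_2=(1\ten1\ten v)z=0$. Hence $w_1,w_2\in Z_{N-1}(K)$.
\end{proof}

\subsection{Logarithmic forms}

In the rest of this section, $Y$ is a smooth connected projective complex variety of dimension $N$, with function field $K$. For $f\in K^{\times}$, write $\ell(f):=\log|f|^2$, so that $\pd\ell(f)=\dlog f$.

The Bloch--Wigner dilogarithm $\mathcal{D}$ is continuous on $\bP^1(\Cx)$ and smooth away from $0,1,\infty$. It satisfies $d\mathcal{D}(x)=\log|x|\,d\arg(1-x)-\log|1-x|\,d\arg x$ (see \cite{Zag}). Setting $P(x):=\frac12\ell(x)\ell(1-x)+2i\mathcal{D}(x)$, we thus have
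\begin{equation}\label{primitive}
\pd P(x)=\ell(x)\,\dlog(1-x).
\end{equation}

\begin{definition}
A \emph{logarithmic form} on $Y$ is an element of the $\Cx$-algebra generated by the $\ell(f)$ and $\dlog f$ for $f\in K^{\times}$, and the $P(f)$ for $f\ne0,1$. Say that it is \emph{regular at} a prime divisor $D$ if it lies in the subalgebra generated by the $\ell(f)$ and $\dlog f$ for which $f$ is a unit at the generic point of $D$.
\end{definition}

Logarithmic forms are smooth forms of type $(*,0)$ on dense Zariski open subsets, and they are closed under $\pd$. Those regular at $D$ restrict to logarithmic forms on $D$.

\begin{definition}
A \emph{residue datum} $(D,\gamma)$ on $Y$ consists of a smooth prime divisor $D$ and a rational $N$-form $\gamma$ which is holomorphic off $D$ and has at most a simple pole along $D$. Its residue is a holomorphic $(N-1)$-form on $D$.
\end{definition}

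\begin{lemma}\label{pulllemma}
Take a residue datum $(D,\gamma)$ with residue $\omega$, and a generically finite surjection $\phi\colon Y'\to Y$ of smooth connected projective varieties. Assume that exactly one prime divisor $D'$ of $Y'$ dominates $D$, that $D'$ is smooth, and that $\phi$ is unramified at its generic point. Then $(D',\phi^*\gamma)$ is a residue datum with residue $\phi^*\omega$.
\end{lemma}
\begin{proof}
Locally $\gamma=\dlog h\wedge\alpha$, for $h$ an equation of $D$ and $\alpha$ holomorphic. Along a prime divisor $E\subset\phi^{-1}(D)$, the form $\phi^*\gamma$ thus has at most a simple pole, with residue $v_E(h)\phi^*\alpha|_E$. This is $\phi^*\omega$ for $E=D'$. Otherwise it is $0$, because $\dim\phi(E)<N-1$.
\end{proof}

\begin{lemma}\label{stokeslemma}
Let $\eta$ be a logarithmic form of degree $N-1$ on $Y$.
\begin{enumerate}
\item For any holomorphic $N$-form $\omega$ on $Y$, we have $\int_Y\pd\eta\wedge\bar\omega=0$.
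\end{enumerate}
Now take a residue datum $(D,\gamma)$ with residue $\omega$, and $\pi\in K$ vanishing to order $1$ along $D$.
\begin{enumerate}
\setcounter{enumi}{1}
\item For all sufficiently small $\lambda>0$, we have $\int_Y\pd(|\pi|^{2\lambda}\eta)\wedge\bar\gamma=0$.
\item If $\eta$ is regular at $D$, then $\int_Y|\pi|^{2\lambda}\pd\eta\wedge\bar\gamma$ is holomorphic in $\lambda$ near $0$, and
\[
\int_Y\pd\eta\wedge\bar\gamma=c\int_D\eta\wedge\bar\omega,
\]
where $c=\pm2\pi i$ depends only on $N$.
\end{enumerate}
These integrals converge absolutely. So do those in (1) and (2) when $\pd\eta$ and $\pd(|\pi|^{2\lambda}\eta)$ are replaced by $\xi$ and $|\pi|^{2\lambda}\xi$, for any logarithmic form $\xi$ of degree $N$.
\end{lemma}
\begin{proof}
Blowing up and applying Lemma \ref{pulllemma}, we may assume that the divisors of all functions involved, including $1-f$ for each $P(f)$, lie in a simple normal crossings divisor $\Sigma=\bigcup\Sigma_j$. In (2) and (3), $D$ is one of its components.

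Take local coordinates in which $\Sigma=\{z_1\cdots z_r=0\}$. A logarithmic form of degree $N$ is then
\[
\varphi\,\frac{dz_1\wedge\cdots\wedge dz_N}{z_1\cdots z_r},
\]
with $|\varphi|$ bounded by a polynomial in the $\bigl|\log|z_j|\bigr|$. The function $|z|^{-a}\bigl|\log|z|\bigr|^m$ is locally integrable on $\Cx$ for $a<2$. This gives absolute convergence in (1).

If $D=\{z_1=0\}$, then $\bar\gamma$ contributes a factor $|z_1|^{-1}$, while $|\pi|^{2\lambda}$ is comparable with $|z_1|^{2\lambda}\prod_{j>1}|z_j|^{2\lambda m_j}$ for some integers $m_j$. This gives convergence in (2) for small $\lambda>0$. For a form regular at $D$, the denominator $z_1$ is absent, so the integral in (3) converges uniformly for small complex $\lambda$, and is holomorphic.

Choose sections $\sigma_j$ of Hermitian line bundles cutting out the $\Sigma_j$. Choose a smooth function $\chi$ on $[0,\infty)$ which is $0$ near $0$ and $1$ on $[1,\infty)$, and set $\chi_\eps:=\prod_j\chi(\|\sigma_j\|/\eps)$. Then $\pd\chi_\eps$ is a combination of the forms $\pd\log\|\sigma_j\|$ with coefficients bounded independently of $\eps$. Hence $\pd\chi_\eps\wedge\eta$ satisfies the bounds above uniformly in $\eps$, and it tends to $0$ pointwise off $\Sigma$.

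Since $\bar\omega$ and $\bar\gamma$ have type $(0,N)$, Stokes' theorem gives
\[
\int\pd(\chi_\eps\eta)\wedge\bar\omega=0,\qquad \int\pd(\chi_\eps|\pi|^{2\lambda}\eta)\wedge\bar\gamma=0
\]
in the respective cases. Dominated convergence gives (1) and (2).

For (3), omit the factor corresponding to $D$ from $\chi_\eps$. Then $\chi_\eps\eta$ is a smooth form on all of $Y$, so the usual residue formula gives $\int_Y\pd(\chi_\eps\eta)\wedge\bar\gamma=c\int_D\chi_\eps\eta\wedge\bar\omega$. The form $\pd\chi_\eps\wedge\eta$ now has no pole along $D$, so dominated convergence applies again.
\end{proof}

\subsection{Regulators}

Since $\dlog f\wedge\dlog(1-f)=0$, there is an algebra homomorphism $\dlog\colon A(K)\to\Omega^*_{K/\Cx}$.

\begin{definition}
Define a linear map $\rho$ from $V_K\ten A(K)_e\ten V_K$ to logarithmic forms of degree $e$ by
\[
\rho(a\ten\beta\ten b):=\ell(a)\ell(b)\,\dlog\beta.
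\]
For $e=N$ and a holomorphic $N$-form $\omega$ on $Y$, set $\Phi_\omega(z):=\int_Y\rho(z)\wedge\bar\omega$.
\end{definition}

Note that
\begin{equation}\label{drho}
\pd\rho(a\ten\beta\ten b)=\ell(b)\,\dlog(a\beta)+(-1)^e\ell(a)\,\dlog(\beta b),
\end{equation}
so $\pd\rho(z)=0$ for all $z\in Z_e(K)$. Pulling $z$ and $\omega$ back along a generically finite surjection multiplies $\Phi_\omega(z)$ by its degree.

\begin{proposition}\label{pureprop}
For any holomorphic $N$-form $\omega$ on $Y$, the functional $\Phi_\omega$ vanishes on $B_N(K)$.
\end{proposition}
\begin{proof}
We may assume that $N\ge2$. Then $B_N(K)$ is spanned by the elements $z=[f]\ten[1-f]\,\eta\,[g]\ten[1-g]$ with $\eta\in A(K)_{N-2}$. The forms $\dlog\eta$ and $\ell(1-g)\,\dlog g$ are $\pd$-closed, so \eqref{primitive} gives
\[
\rho(z)=\pd\bigl(P(f)\,\dlog\eta\wedge\ell(1-g)\,\dlog g\bigr).
\]
Now apply Lemma \ref{stokeslemma}(1).
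\end{proof}

For the next two results, take $N\ge2$ and a residue datum $(D,\gamma)$ with residue $\omega$. Define $v$, $s$ and $\res$ using the valuation of $D$ and a uniformiser $\pi$.

\begin{proposition}\label{liftprop}
For all $w\in Z_{N-1}(K)$, we have $\Phi_\omega(s(w))=0$.
\end{proposition}
\begin{proof}
Writing each function as a power of $\pi$ times a unit at $D$ gives an expression
\[
\rho(w)=g_0+\ell(\pi)g_1+\ell(\pi)^2g_2+\dlog\pi\wedge h
\]
in logarithmic forms, with each $g_j$ regular at $D$ and $g_0|_D=\rho(s(w))$. For small $\mathrm{Re}\,\lambda>0$, consider the holomorphic functions
\[
G_j(\lambda):=\int_Y|\pi|^{2\lambda}\,\dlog\pi\wedge g_j\wedge\bar\gamma.
\]
Lemma \ref{stokeslemma}(2) gives $\lambda G_j(\lambda)=-\int_Y|\pi|^{2\lambda}\pd g_j\wedge\bar\gamma$. By Lemma \ref{stokeslemma}(3), each $G_j$ thus extends meromorphically to a neighbourhood of $0$, and the residue of $G_0$ at $0$ is $-c\,\Phi_\omega(s(w))$.

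On the other hand, $\pd\rho(w)=0$, so Lemma \ref{stokeslemma}(2) applied to $\rho(w)$ gives
\[
0=\int_Y|\pi|^{2\lambda}\,\dlog\pi\wedge\rho(w)\wedge\bar\gamma=G_0(\lambda)+G_1'(\lambda)+G_2''(\lambda).
\]
Derivatives of meromorphic functions have no residues, so the residue of $G_0$ is $0$.
\end{proof}

\begin{corollary}\label{rescor}
If $z\in B_N(K)$ is annihilated by $v\ten1\ten1$ and by $1\ten1\ten v$, then $\Phi_\omega((s\ten\res\ten s)z)=0$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{algreslemma} with Proposition \ref{liftprop}, and with Proposition \ref{pureprop} for the variety $D$.
\end{proof}

\section{Milnor rings which are not Koszul}\label{failsn}

\subsection{A family of hypersurfaces}\label{hypsn}

Fix $N\ge2$ and an even integer $M\ge2$. On $Y^\circ:=(\bA^1\setminus\{0,1\})^N$, with coordinates $x_1,\ldots,x_N$, define
\begin{gather*}
u(x):=\frac{(1-x)^2}{x},\qquad U:=\prod_{j=1}^Nu(x_j),\\
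f:=x_1u(x_1)^M,\qquad g:=\prod_{j=2}^Nu(x_j)^M,\qquad W:=fg=x_1U^M.
\end{gather*}
Let $D^\circ\subset Y^\circ$ be the hypersurface $W=1$, which is defined over $\Q$. Set
\[
\theta:=\dlog x_1\wedge\cdots\wedge\dlog x_N,\qquad \gamma:=\frac{\theta}{1-W}.
\]

\begin{lemma}\label{datumlemma}
There is a smooth projective compactification $Y$ of $Y^\circ_\Cx$ in which the closure $D$ of $D^\circ_\Cx$ is a smooth prime divisor, with $(D,\gamma)$ a residue datum. The function $1-W$ vanishes to order $1$ along $D$.
\end{lemma}
\begin{proof}
We first show that $D^\circ_\Cx$ is irreducible. It is quasi-finite over the space of $(x_1,\ldots,x_{N-1})$, so every component dominates that space. Over $\Cx(x_1,\ldots,x_{N-1})$, its equation is
\[
(1-x_N)^{2M}=q\,x_N^M,\qquad q:=x_1^{-1}\prod_{j<N}u(x_j)^{-M}.
\]
The $x_1$-adic valuation of $q$ is $M-1$. For any root $x_N$ and any extension of this valuation, comparing the two sides shows that $x_N$ is a unit and that $1-x_N$ has valuation $(M-1)/2M$. As $M$ is even, this fraction is in lowest terms, so the equation is irreducible.

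Now let $\Sigma$ be the boundary of $Y^\circ$ in $(\bP^1)^N$. The function $W$ has a zero or pole along every component of $\Sigma$. As a section of $\Omega^1(\log\Sigma)$, the form $\dlog W$ therefore vanishes at no point of $\Sigma$. Since $\dlog u(x)=\frac{x+1}{x-1}\dlog x$, its only zero in $Y^\circ$ is at $x_1=-\frac{M-1}{M+1}$ and $x_2=\cdots=x_N=-1$. There we have $|W|\ge4^{MN}/3>1$.

Near $\Sigma$, the function $W$ is a unit times a Laurent monomial in the equations of the components. Repeatedly blowing up boundary strata thus gives a variety $Y$, with simple normal crossings boundary $\Sigma_Y$, on which $W$ extends to a morphism to $\bP^1$. The sheaf $\Omega^1_Y(\log\Sigma_Y)$ is the pullback of $\Omega^1(\log\Sigma)$, so $\dlog W$ is a nowhere vanishing section of it along $W^{-1}(1)$. The fibre $W^{-1}(1)$ is therefore smooth and transverse to $\Sigma_Y$. In particular it contains no component of $\Sigma_Y$, so it equals $D$.

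It remains to show that $\gamma$ has no pole along a component $E$ of $\Sigma_Y$. We know that $v_E(1-W)\le0$, and that $\theta$ has at most a simple pole along $E$. If $v_E(1-x_j)>0$ for some $j$, then the identity $\dlog x_j=\frac{x_j-1}{x_j}\dlog(1-x_j)$ shows that $\theta$ is regular along $E$, and hence so is $\gamma$. Otherwise $v_E(u(x_j))=-|v_E(x_j)|$ for all $j$, and some $v_E(x_j)$ is non-zero. Then
\[
v_E(W)=v_E(x_1)-M\sum_j|v_E(x_j)|<0,
\]
so $(1-W)^{-1}$ vanishes along $E$ and cancels the pole of $\theta$.
\end{proof}

We write $\omega$ for the residue of $\gamma$, and $\Q(D)$ for the function field of $D^\circ$ over $\Q$.

\begin{definition}
Over $\Q(x_1,\ldots,x_N)$, set $\eta:=\{x_3,\ldots,x_N\}$, with $\eta=1$ when $N=2$, and define
\begin{align*}
w&:=[x_1]\ten[x_2]\eta\ten[g]-[x_2]\ten[x_1]\eta\ten[f],\\
z&:=[x_1]\ten\{1-W,x_2\}\eta\ten[f]+[x_2]\ten\{1-W,x_1\}\eta\ten[f].
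\end{align*}
All entries of $w$ are units along $D$, and we write $w_D$ for its restriction to $\Q(D)$.
\end{definition}

\begin{lemma}\label{cyclelemma}
We have $\mu_rw=0$ and $\mu_lw=\{x_1,\ldots,x_N\}\ten[W]$. Moreover,
\[
w_D\in Z_{N-1}(\Q(D)),\qquad z\in Z_N(\Q(x_1,\ldots,x_N)),\qquad (s\ten\res\ten s)z=-w_D,
\]
where $s$ and $\res$ are taken along $D$, with uniformiser $1-W$.
\end{lemma}
\begin{proof}
Since $\{x,u(x)\}=2\{x,1-x\}-\{x,x\}=0$, we have $[x_1][f]=0$ and $[x_2]\eta[g]=0$. Hence $\mu_rw=0$. The formula for $\mu_lw$ follows from $[W]=[f]+[g]$. As $W=1$ on $D$, we deduce that $w_D\in Z_{N-1}(\Q(D))$.

We have $\mu_lz=0$ by graded-commutativity. The second term of $\mu_rz$ vanishes because $[x_1][f]=0$. The first vanishes on writing $[f]=[W]-[g]$ and using $\{1-W,W\}=0$. Finally, taking the residue deletes the entry $1-W$, and $[f]=-[g]$ on $D$.
\end{proof}

\subsection{Non-vanishing of the regulator}

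\begin{proposition}\label{nonzeroprop}
For each $N\ge2$ and all sufficiently large even $M$, we have $\Phi_\omega(w_D)\ne0$.
\end{proposition}
\begin{proof}
The form $\rho(w)$ is regular at $D$, and $\pd\rho(w)=\ell(W)\theta$ by \eqref{drho} and Lemma \ref{cyclelemma}. Lemma \ref{stokeslemma}(3) thus gives
\[
c\,\Phi_\omega(w_D)=\int_Y\frac{\ell(W)}{1-\bar W}\,\theta\wedge\bar\theta.
\]
Now $\theta\wedge\bar\theta$ is a non-zero multiple of Haar measure $d\nu$ on $(\Cx^\times)^N$. It therefore suffices to show that
\[
J_M:=\int_{(\Cx^\times)^N}\frac{\tau}{1-\bar W}\,d\nu\ne0,\qquad\text{where } \tau:=\frac{\log|W|}{M}=\log|U|+\frac{\log|x_1|}{M}.
\]

As $M\to\infty$, the integrand tends to $\log|U|$ where $|U|<1$, and to $0$ where $|U|>1$. The locus $|U|=1$ has measure $0$. For $M\ge2$, we have $|1-\bar W|\ge|1-e^{M\tau}|\ge|1-e^{2\tau}|$. There is a constant $\kappa_0$ with $|\tau|/|1-e^{2\tau}|\le\kappa_0e^{-\tau/2}$ for all real $\tau\ne0$, so the integrand is bounded by
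\[
\kappa_0\max(|x_1|,|x_1|^{-1})^{1/4}\prod_{j=1}^N\frac{|x_j|^{1/2}}{|1-x_j|}.
\]
This bound is independent of $M$. It is a product of functions of one variable, each of which is $O(|x|^{1/4})$ at $0$, $O(|1-x|^{-1})$ at $1$ and $O(|x|^{-1/4})$ at $\infty$, so it is integrable for $d\nu$. By dominated convergence,
\[
\lim_{M\to\infty}J_M=\int_{|U|<1}\log|U|\,d\nu.
\]
This is strictly negative, since $|U|<1$ defines a non-empty open set.
\end{proof}

From now on, we fix for each $N$ an even integer $M$ as in Proposition \ref{nonzeroprop}.

\subsection{Algebraically closed and local fields}

\begin{proposition}\label{bigprop}
If $N\ge3$ and $F$ is any field containing $\Q(D)$, then $\Tor_{3,N+1}(A(F))\ne0$.
\end{proposition}
\begin{proof}
By Lemmas \ref{torlemma} and \ref{cyclelemma}, it suffices to show that $w_D\notin B_{N-1}(F)$. Otherwise, $w_D$ would lie in $B_{N-1}(F')$ for some finitely generated extension $F'$ of $\Q(D)$. By Lemma \ref{speclemma}, we could take $F'$ to be finite over $\Q(D)$. Forming a compositum with $\Cx(D)$ would then give a smooth connected projective variety $D'$, generically finite over $D$, with $w_D\in B_{N-1}(\Cx(D'))$. Proposition \ref{pureprop}, applied to the pullback of $\omega$, would give $\deg(D'/D)\,\Phi_\omega(w_D)=0$, contradicting Proposition \ref{nonzeroprop}.
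\end{proof}

\begin{lemma}\label{embedlemma}
The field $\Q(D)$ embeds in every algebraically closed field of transcendence degree at least $N-1$, and in every local field.
\end{lemma}
\begin{proof}
The first statement holds because $\dim D=N-1$. In a local field, choose algebraically independent elements $y,x_2,\ldots,x_{N-1}$ and set $x_1:=y^M$. Taking $y$ close to $1$ makes $q':=(y\,u(x_1)\cdots u(x_{N-1}))^{-1}$ as large as we please. The quadratic equation $u(x_N)=q'$ has discriminant $q'^2(1+4/q')$, which is a square for large $|q'|$. A solution satisfies $W=(yU)^M=1$. Since $x_1,\ldots,x_{N-1}$ are algebraically independent, this is a generic point of $D^\circ$.
\end{proof}

\subsection{Finitely generated fields}

A given finitely generated field need not contain $\Q(D)$, so we use $z$ instead of $w_D$. To apply Corollary \ref{rescor}, we must choose coordinates in which $D$ stays irreducible.

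\begin{lemma}\label{bertinilemma}
Let $K$ be a finite extension of $\Cx(t_1,\ldots,t_N)$. There is an invertible affine transformation $\alpha\in\Aff_N(\Q)$ such that, for $(x_1,\ldots,x_N):=\alpha(t_1,\ldots,t_N)$, the valuation of $D$ on $\Cx(x_1,\ldots,x_N)$ has a unique extension to $K$, and that extension is unramified.
\end{lemma}
\begin{proof}
Choose a connected finite \'etale cover $\phi\colon T'\to T$ with function field $K$, where $T\subset\bA^N_\Cx$ is dense and open. We need $\phi^{-1}(T\cap\alpha^{-1}D^\circ)$ to be non-empty and irreducible. The set of $\alpha\in\Aff_N(\Cx)$ with this property is constructible (\cite[9.7.7]{EGA}). Since $\Aff_N(\Q)$ is Zariski dense, it suffices to show that this set has non-empty interior in the classical topology.

As $N\ge2$, Bertini's theorem (\cite[Th\'eor\`eme 6.3]{Jou}) gives an affine hyperplane $H$ with $\phi^{-1}(T\cap H)$ non-empty and connected. There are thus finitely many based loops in $T\cap H$ whose monodromies generate a group acting transitively on the fibre of $\phi$.

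Choose $p\in D^\circ(\Cx)$ and an invertible affine transformation taking $H$ to the tangent hyperplane of $D^\circ$ at $p$. Let $\alpha_\eps$ be its composite with the contraction towards $p$ by a factor $\eps$. Over any fixed compact subset of $H$, and for small $\eps$, the hypersurface $\alpha_\eps^{-1}D^\circ$ contains a graph which converges uniformly to that subset as $\eps\to0$.

Hence for small $\eps$ and all $\alpha$ near $\alpha_\eps$, our bouquet of loops can be deformed within $T$ into $T\cap\alpha^{-1}D^\circ$. This variety is smooth and connected, and its monodromy on the fibre of $\phi$ is transitive. Its preimage is therefore smooth and connected, so irreducible.
\end{proof}

\begin{proposition}\label{fgprop}
If $F$ is finitely generated over $\Q$, of transcendence degree at least $N\ge2$, then $\Tor_{3,N+2}(A(F))\ne0$.
\end{proposition}
\begin{proof}
Choose a subfield $L=\Q(t_1,\ldots,t_N)$ of $F$, with the $t_j$ algebraically independent. Lemma \ref{speclemma}, followed by a compositum with $\Cx(t_1,\ldots,t_N)$, gives a homomorphism $A(F)\to A(K)$ of graded $A(L)$-algebras, with $K$ finite over $\Cx(t_1,\ldots,t_N)$. Choose $x_1,\ldots,x_N$ as in Lemma \ref{bertinilemma}. These also generate $L$, so $z\in Z_N(L)$. By Lemma \ref{torlemma}, it suffices to show that $z\notin B_N(K)$.

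Take a smooth projective model $Y'$ of $K$ with a morphism $\phi\colon Y'\to Y$, on which the centre $D'$ of the valuation extending that of $D$ is a smooth divisor. By Lemma \ref{pulllemma}, $(D',\phi^*\gamma)$ is a residue datum with residue $\phi^*\omega$, and $1-W$ is a uniformiser along $D'$. The outer entries $x_1$, $x_2$, $f$ of $z$ are units along $D'$. If $z$ lay in $B_N(K)$, then Corollary \ref{rescor} and Lemma \ref{cyclelemma} would give
\[
0=\Phi_{\phi^*\omega}((s\ten\res\ten s)z)=-\deg(D'/D)\,\Phi_\omega(w_D),
\]
contradicting Proposition \ref{nonzeroprop}.
\end{proof}

\subsection{Higher cohomology of the Tannakian dual}

\begin{theorem}\label{mainthm}
Let $F$ be a field of characteristic $0$ and transcendence degree $d$ over $\Q$, with $2\le d\le\infty$. Assume that $F$ is finitely generated, algebraically closed or local. Then
\[
\Tor_{i,j}(K^M_*(F)\ten\Q)\ne0\quad\text{whenever } i\ge3 \text{ and } 0\le j-i\le d-1.
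\]
In particular, $\mathrm{H}^qC(A(F))\ne0$ for all $0\le q\le d-1$, and $K^M_*(F)\ten\Q$ is not Koszul.
\end{theorem}
\begin{proof}
The diagonal groups are non-zero by Lemma \ref{shiftlemma}. The same lemma reduces the rest to showing that $\Tor_{3,n}(A(F))\ne0$ for $4\le n\le d+2$. For finitely generated fields, this is Proposition \ref{fgprop} with $N=n-2$. For the others, it is Proposition \ref{bigprop} and Lemma \ref{embedlemma} with $N=n-1$.
\end{proof}

\begin{corollary}\label{allcor}
If $F$ is $\R$, $\Cx$ or a finite extension of $\Q_p$, then $\Tor_{i,j}(K^M_*(F)\ten\Q)$ is non-zero if and only if $i=j\ge 0$ or $3\le i<j$.
\end{corollary}
\begin{proof}
These fields have infinite transcendence degree, so Theorem \ref{mainthm} and Lemma \ref{shiftlemma} give the non-vanishing. The remaining groups vanish for every quadratic algebra.
\end{proof}

By contrast, \cite{Pos14} shows that $K^M_*(F)/l$ is Koszul for these fields and every prime $l$.

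\begin{remark}\label{motrmk}
The following interpretation is not used in the proofs. An element of $Z_{n-2}(F)$ is the input for a matric Massey product with values in the motivic cohomology group $\mathrm{H}^{n-1}(F,\Q(n))$, and $\Phi_\omega$ should be thought of as a component of its Beilinson regulator. Such classes lie off the diagonal, so are invisible in the Milnor ring, and there is no conflict with the $K(\pi,1)$ conjecture for the whole of motivic cohomology. The obstruction also disappears modulo $l$ when $\mu_l\subset F$, because $\mathrm{H}^{n-1}(F,\Z/l(n))$ then consists of products of Milnor classes with a generator of $\mathrm{H}^0(F,\Z/l(1))$.
\end{remark}

\section{Rational function fields over number fields}\label{koszulsn}

\subsection{Symbols of iterated integrals}

In this section we adopt the convention that $[0]=0$.

\begin{definition}
For elements $a_0,\ldots,a_{m+1}$ of a field $F$, define the symbol $S(a_0;a_1,\ldots,a_m;a_{m+1})\in V_F^{\ten m}$ to be $1$ when $m=0$, and otherwise
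\[
\sum_{i=1}^mS(a_0;a_1,\ldots,\widehat{a_i},\ldots,a_m;a_{m+1})\ten\bigl([a_{i+1}-a_i]-[a_i-a_{i-1}]\bigr).
\]
\end{definition}

The following is well known.

\begin{lemma}\label{symbollemma}
Every symbol lies in $\cH(A(F))$.
\end{lemma}
\begin{proof}
Set $T(p,q,r):=[p-q][q-r]+[q-r][r-p]+[r-p][p-q]\in A(F)_2$. For distinct $p,q,r$, this is $\{\frac{p-q}{p-r},\frac{q-r}{p-r}\}=0$. If two of them coincide, it is the square of an element of weight $1$, so is again $0$. Expanding shows that the image of $S(a;b,c;d)$ in $A(F)_2$ is $T(a,b,c)-T(b,c,d)=0$.

In general, by induction on $m$ we need only show that multiplying the last two tensor factors gives $0$. Apply the defining formula twice. Deleting two non-adjacent entries in both orders gives a symmetric tensor in the last two factors. Deleting $a_i$ and $a_{i+1}$ in both orders gives $S(a_{i-1};a_i,a_{i+1};a_{i+2})$. Both lie in $R$.
\end{proof}

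For a number field $E$, we have $A(E)=\Q\oplus V_E$ by \cite{Gar} and \cite{BT}. Hence $\cH(A(E))$ is the whole shuffle algebra $\bigoplus_mV_E^{\ten m}$.

\begin{proposition}\label{krsprop}
For a number field $E$, the algebra $\cH(A(E))$ is generated by the symbols $S(a_0;a_1,\ldots,a_m;a_{m+1})$ with all $a_i\in E$.
\end{proposition}
\begin{proof}
By \cite[Corollary B]{KRS}, the class of every framed rational mixed Tate motive over $E$ is a linear combination of motivic multiple polylogarithms. In other words, the Hopf algebra $\cH^{\mathrm{mot}}$ of such classes is generated by the motivic iterated integrals $I(a_0;a_1,\ldots,a_m;a_{m+1})$ with $a_i\in E$.

The iterated coproduct gives an algebra homomorphism from $\cH^{\mathrm{mot}}$ to the shuffle algebra on $\cH^{\mathrm{mot}}_1=V_E$. It is surjective, because the Lie algebra dual to $\cH^{\mathrm{mot}}$ is free (\cite[\S 2]{DG}). By the coproduct formula of \cite[Theorem 1.2]{Gon05}, it sends each iterated integral to the corresponding symbol.
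\end{proof}

\subsection{Induction on the degree}\label{indsn}

Fix a number field $k$, and write $A:=A(k(t))$. Let $A^{(d)}\subset A$ be the subalgebra generated by the classes of non-zero polynomials of degree at most $d$, so that $A^{(0)}=A(k)$. For a monic irreducible polynomial $p$, write $E_p:=k[t]/(p)$. By \cite[Theorem 2.3 and Lemma 2.5]{Mil}, taking residues gives isomorphisms
\begin{equation}\label{milnor}
A^{(d)}_n/A^{(d-1)}_n\cong\bigoplus_{\deg p=d}A(E_p)_{n-1}\qquad(d\ge1).
\end{equation}
In particular, $A_n=0$ for $n\ge3$.

Set $\cH^{(d)}:=\cH(A^{(d)})$. These Hopf subalgebras exhaust $\cH(A)$. Let $\delta\colon\cH(A)\to\cH(A)\ten A_1$ be the map splitting off the last tensor factor, with $\delta(1)=0$. It is a derivation for the shuffle product. When $\deg p=d$, reduction modulo $p$ gives a homomorphism $s_p\colon A^{(d-1)}\to A(E_p)$.

\begin{lemma}\label{liftlemma}
For $\deg p=d$, the map $(1\ten s_p)\delta\colon\cH^{(d-1)}\to\cH^{(d-1)}\ten V_{E_p}$ is surjective.
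\end{lemma}
\begin{proof}
Given $a_0,\ldots,a_{m+1}\in E_p$, let $\tilde a_i$ be their representatives of degree less than $d$. Each difference $\tilde a_i-\tilde a_j$ also has degree less than $d$, and is zero if and only if $a_i=a_j$. By Lemma \ref{symbollemma}, the symbol of the $\tilde a_i$ lies in $\cH^{(d-1)}$, and $s_p$ sends it to the symbol of the $a_i$. Proposition \ref{krsprop} now shows that the homomorphism $\cH^{(d-1)}\to\cH(A(E_p))$ of connected graded Hopf algebras is surjective.

By \cite[Theorem 4.7]{MM}, the right $\cH(A(E_p))$-comodule $\cH^{(d-1)}$ is therefore a direct sum of copies of $\cH(A(E_p))$. Our map is the weight $1$ component of the coaction. On $\cH(A(E_p))=\bigoplus_mV_{E_p}^{\ten m}$ itself, that component is surjective.
\end{proof}

\begin{theorem}\label{ktthm}
For any number field $k$, the algebra $K^M_*(k(t))\ten\Q$ is Koszul.
\end{theorem}
\begin{proof}
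The Koszul complex of $A$ is
\[
0\to\cH(A)\xrightarrow{\ \delta\ }\cH(A)\ten A_1\xrightarrow{\ \kappa\ }\cH(A)\ten A_2\to0,\qquad \kappa(x\ten a):=\delta(x)a.
\]
In positive weights, it is exact at the first two terms by the definition of $\cH(A)$. If $\kappa$ is surjective, it is thus a linear free resolution of the $A$-module $\Q$. We show by induction on $d$ that
\[
\kappa\colon\cH^{(d)}\ten A^{(d)}_1\to\cH^{(d)}\ten A^{(d)}_2
\]
is surjective. For $d=0$, the target is zero.

For $d\ge1$, first consider the restriction
\begin{equation}\label{partial}
\kappa\colon\cH^{(d-1)}\ten A^{(d)}_1\to\cH^{(d-1)}\ten A^{(d)}_2.
\end{equation}
By induction, it maps $\cH^{(d-1)}\ten A^{(d-1)}_1$ onto $\cH^{(d-1)}\ten A^{(d-1)}_2$. By \eqref{milnor} and \eqref{leibniz}, the induced map on quotients is the direct sum of the maps $-(1\ten s_p)\delta$ for $\deg p=d$. These are surjective by Lemma \ref{liftlemma}, so \eqref{partial} is surjective.

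Now let $\cF_j\subset\cH^{(d)}$ be the $\cH^{(d-1)}$-submodule generated by the elements of weight at most $j$, with $\cF_{-1}=0$. Take $y\in\cH^{(d)}$ of weight $j$ and $\xi\in\cH^{(d-1)}\ten A_1^{(d)}$. Since $\delta$ is a derivation,
\[
\kappa(y\xi)\equiv y\kappa(\xi)\mod\cF_{j-1}\ten A^{(d)}_2.
\]
Surjectivity of \eqref{partial} and induction on $j$ now show that $\cF_j\ten A^{(d)}_2$ lies in $\kappa(\cH^{(d)}\ten A_1^{(d)})$ for all $j$. As the $\cF_j$ exhaust $\cH^{(d)}$, this completes the induction.
\end{proof}

\begin{corollary}\label{finalcor}
For a number field $k$, the algebra $K^M_*(k(t_1,\ldots,t_r))\ten\Q$ is Koszul if and only if $r\le1$.
\end{corollary}
\begin{proof}
For $r=0$, the algebra is concentrated in weights $0$ and $1$, so is Koszul. The case $r=1$ is Theorem \ref{ktthm}, and the cases $r\ge2$ follow from Theorem \ref{mainthm}.
\end{proof}

\end{document}
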